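# Periapsis shift of a spinning particle on inclined orbits to second order in its spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periapsis shift (PS) of a spinning test particle is obtained for bound orbits of general eccentricity and inclination and for any spin direction. The calculation is complete to second order in the particle spin, includes the spin-induced quadrupole, and uses no weak-field approximation. The background is the Kerr metric with an arbitrary radial mass function, which covers the Kerr-Newman (KN) spacetime and the common rotating regular black holes. For a black-hole quadrupole the motion separates, and the PS follows from two one-dimensional integrals. Any other quadrupole adds one explicit average. The post-Newtonian series is reduced to a residue and is given for KN to third order. The spin-spin term changes sign at $60^\circ$ inclination, and the squared particle spin appears one order earlier than in the aligned pole-dipole model.

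## 1. Introduction

A bound orbit in general relativity does not close, and the advance of its periapsis depends on the mass, spin and charge of the central object. If the orbiting body rotates, it obeys the Mathisson-Papapetrou-Dixon (MPD) equations [1], and its own spin enters the periapsis shift (PS) as well.

Xu and Jia [2] computed this effect as a post-Newtonian (PN) series in stationary and axisymmetric (SAS) spacetimes. Their orbit is equatorial, the spin is normal to it, and the body has no quadrupole. They left inclined orbits open. The neglect of the quadrupole also matters, because rotation deforms a real body at second order in its spin.

For aligned spins, there are exact pole-dipole integrals [3] and quadrupole corrections [4] in Kerr, and binary results at 4PN order [5]. Precessing eccentric binary black holes have been solved at 2PN order [6]. For generic strong-field Kerr orbits, the actions, frequencies and PS are known to *first* order in the particle spin [7–9]. Skoupý and Witzany [10] separated that motion by displacing the worldline, and proposed the second-order case as a further problem. Separable formulations for wider classes of spacetimes have since appeared [11,12].

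At second order, conserved quantities exist for a black-hole quadrupole in Kerr [13] and in Einstein spacetimes with a Killing-Yano tensor [14]. In Kerr they extend to fourth order [15], as scattering calculations had suggested [16]. To our knowledge, however, the strong-field PS of generic bound orbits has not been found at second order, even in Kerr.

In this work we find it, for any quadrupole strength and without imposing the vacuum equations. We apply the displacement of Ref. [10] to the action and show that the second-order remainder can be evaluated in closed form. We have not compared our separated equations in detail with Refs. [11,12], and claim no priority for separability in the cases they cover.

Sec. 2 derives the PS and Sec. 3 its PN expansion. Sec. 4 treats particular spacetimes, and Sec. 5 discusses the limits of the result. We use $G=c=1$ and signature $(-+++)$. Energies, angular momenta and spins are per unit particle mass.

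## 2. Equations of motion and the PS

### 2.1. The particle

Attach to the particle an orthonormal frame $(u,n_1,n_2,n_3)$, with $u$ along its momentum and spin $\mathbf s=s\,n_3$. The spin tensor $S=s\,n_1\wedge n_2$ then obeys the Tulczyjew condition. The MPD equations follow from the action $\int\Theta$ [17], with

$$
\Theta=\mathcal M\,u\cdot dx+s\,n_2\cdot Dn_1,\qquad \mathcal M=1+\tfrac12R(S,S)-W. \tag{1}
$$

Here $R(\mathcal A,\mathcal B)=\frac14R_{abcd}\mathcal A^{ab}\mathcal B^{cd}$, and $W$ is any stationary, axisymmetric scalar quadratic in the spin. Our main example is

$$
W=\tfrac12(1-\kappa)R(S,S). \tag{2}
$$

The value $\kappa=0$ is the model of Ref. [2], and $\kappa=1$ is the black-hole coupling [18]. Outside vacuum, other conventions for the quadrupole differ by Ricci terms, which can be included in $W$.

A rotation about $n_3$ changes $\Theta$ by an exact form. The phase space $(x,u,n_3)$ is therefore nine-dimensional, and the trajectories follow the kernel of $d\Theta$.

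Bold symbols denote vectors orthogonal to $u$. Let $\boldsymbol\sigma$ be the projection of $dx$, let $\boldsymbol\pi=Du$, and let $\Omega_3=n_2\cdot Dn_1$ and cyclically. Splitting $\Theta=\Theta_0+\Theta_1+\Theta_2$ by powers of $s$, Cartan's equations give

$$
d\Theta_0=\pi_i\wedge\sigma_i,\qquad
d\Theta_1=s(\pi_1\wedge\pi_2-\Omega_1\wedge\Omega_2)-\tfrac14R_{abcd}S^{cd}dx^a\wedge dx^b. \tag{3}
$$

Let $X$ generate geodesic motion with a parallel frame, and let a dot denote the derivative along $X$. On $X$ we have $u\cdot dx=-1$ and $\boldsymbol\sigma=\boldsymbol\pi=\boldsymbol\Omega=0$. The geodesic deviation equation reads

$$
\mathcal L_X\sigma_i=\pi_i,\qquad \mathcal L_X\pi_i=-R_{iaj b}\,u^au^b\,\sigma_j. \tag{4}
$$

An inclined orbit has mean frequencies $\omega_r,\omega_\theta,\omega_\varphi$. We take the conserved angular momentum $L$ positive and allow the spacetime spin $a$ either sign. The PS and its apsidal part are

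$$
\delta=2\pi\left(\frac{\omega_\varphi}{\omega_r}-1\right),\qquad
\delta_{\rm aps}=2\pi\left(\frac{\omega_\theta}{\omega_r}-1\right). \tag{5}
$$

Their difference is the shift of the node. On equatorial orbits $\delta$ is the PS of Ref. [2].

### 2.2. The spacetime

We use the Gürses-Gürsey family [19], with orthonormal coframe

$$
e^0=\sqrt{\frac\Delta\Sigma}\,\nu_1,\quad e^1=\sqrt{\frac\Sigma\Delta}\,dr,\quad e^2=\sqrt\Sigma\,d\theta,\quad e^3=\frac{\sin\theta}{\sqrt\Sigma}\,\nu_2, \tag{6}
$$

where

$$
\begin{gathered}
\nu_1=dt-a\sin^2\theta\,d\varphi,\qquad \nu_2=(r^2+a^2)d\varphi-a\,dt,\\
y=a\cos\theta,\qquad \Sigma=r^2+y^2,\qquad \Delta=r^2+a^2-2f(r).
\end{gathered}
$$

The function $f$ is arbitrary. The KN spacetime has $f=Mr-Q^2/2$.

Put $\Phi=f/\Sigma$. The Killing vector $\xi=\partial_t$ has one-form $\xi^\flat=-dt+2\Phi\nu_1$. We need two of the connection forms $\omega_{ab}=e_a\cdot De_b$:

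$$
\omega_{10}=\frac{(r-f')\nu_1+r\xi^\flat}{\Sigma},\qquad
\omega_{23}=\frac{-\cos\theta\,\nu_2+y\xi^\flat}{\Sigma}. \tag{7}
$$

For every $f$ there is a closed conformal Killing-Yano tensor [20],

$$
h=r\,e^0\wedge e^1+y\,e^2\wedge e^3,\qquad \nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a. \tag{8}
$$

We represent a bivector $\mathbf A_1\wedge u+\epsilon\cdot\mathbf A_2$ by the complex vector $\mathbf A_1-i\mathbf A_2$, where $\epsilon$ is the spatial volume form. If $\mathbf N$ represents $e^0\wedge e^1$, then $\mathbf N^2=1$ and $-i\mathbf N$ represents $e^2\wedge e^3$. Thus $S$ is represented by $-i\mathbf s$, and $h$ by

$$
\mathbf Z=\mathbf w+i\boldsymbol\ell=\rho\mathbf N,\qquad \rho=r-iy,\qquad \mathbf w\cdot\boldsymbol\ell=-ry. \tag{9}
$$

The metric is of type D with an aligned Ricci tensor [19]. Its curvature is fixed by four components in the frame (6):

$$
R_{0101}=-\Phi_{rr},\quad R_{2323}=-\Phi_{yy},\quad
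R_{0202}=\frac{y\Phi_y-r\Phi_r}{\Sigma},\quad R_{0123}=-\frac{2(y\Phi_r+r\Phi_y)}{\Sigma}.
$$

Equivalently, if $\mathbf A$ represents $\mathcal A$,

$$
R(\mathcal A,\mathcal A)={\rm Re}\{\Psi[\mathbf A^2-3(\mathbf N\cdot\mathbf A)^2]\}
+\lambda_1[{\rm Re}(\mathbf N\cdot\mathbf A)]^2+\lambda_2[{\rm Im}(\mathbf N\cdot\mathbf A)]^2, \tag{10}
$$

$$
\Psi=-\frac{\Phi_r+i\Phi_y}{\rho},\qquad \lambda_2=\frac{2(rf'-f)}{\Sigma^2},\qquad \lambda_1=\lambda_2-\frac{f''}{\Sigma}.
$$

The bivector $\nabla\xi=\frac12d\xi^\flat=-\Phi_r\,e^0\wedge e^1+\Phi_y\,e^2\wedge e^3$ is represented by $\Psi\mathbf Z$. Define $E_u=-\xi\cdot u$ and $\mathbf v=E_uu-\xi$, so that $\mathbf v^2=E_u^2-1+2\Phi$. Projecting $\nabla\xi$ and Eq. (8) along and orthogonally to $u$ gives

$$
\dot{\mathbf w}=\mathbf v,\qquad \dot{\mathbf v}=-{\rm Re}(\Psi\mathbf Z),\qquad
D_\perp\boldsymbol\ell=\boldsymbol\sigma\times\mathbf v+\mathbf w\times\boldsymbol\pi, \tag{11}
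$$

where $D_\perp$ is the projected covariant differential. The last identity holds in every direction of phase space. Along $X$ it says that $\boldsymbol\ell$ is parallel, and $K=\boldsymbol\ell^2$ is Carter's constant.

We parametrize $u$ by

$$
(u^0,u^1)=\sqrt{\frac{K+r^2}{\Sigma}}\,(\cosh\alpha,\sinh\alpha),\qquad
(u^3,u^2)=\sqrt{\frac{K-y^2}{\Sigma}}\,(\cos\beta,\sin\beta). \tag{12}
$$

We work near a stable bound geodesic with $\Delta>0$ and $K>y^2$. The last condition excludes only orbits on which $u^2$ and $u^3$ vanish together.

### 2.3. Shift of the worldline

Define the following quantities, all of which are constant along $X$:

$$
s_\parallel=\frac{\mathbf s\cdot\boldsymbol\ell}{\sqrt K},\qquad q=\frac{s_\parallel}{\sqrt K},\qquad
\gamma=\frac{s^2}{K},\qquad \mathbf c=\frac{\boldsymbol\ell\times\mathbf s}{K}.
$$

Let $Y$ be the vector field that parallel-transports the frame by $\boldsymbol\zeta$ and boosts it by $\boldsymbol\eta$, with

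$$
\boldsymbol\zeta=\mathbf w\times\mathbf c-q\mathbf w,\qquad
\boldsymbol\eta=\dot{\boldsymbol\zeta}=\mathbf v\times\mathbf c-q\mathbf v. \tag{13}
$$

In Kerr, $\boldsymbol\zeta$ is the displacement of Ref. [10], up to sign conventions. We pull $\Theta$ back by the flow of $Y$, as in noncanonical perturbation theory [21]. Up to exact forms and $O(s^3)$, the result is $\Theta_0+\Theta_1'+\Theta_2'$, where

$$
\Theta_1'=\Theta_1+\vartheta,\qquad
\Theta_2'=\Theta_2+\iota_Yd\Theta_1+\tfrac12\iota_Yd\vartheta,\qquad
\vartheta=\iota_Yd\Theta_0. \tag{14}
$$

By Eqs. (3) and (11),

$$
\vartheta=\boldsymbol\eta\cdot\boldsymbol\sigma-\boldsymbol\zeta\cdot\boldsymbol\pi
=\mathbf c\cdot D_\perp\boldsymbol\ell+q(\mathbf w\cdot\boldsymbol\pi-\mathbf v\cdot\boldsymbol\sigma). \tag{15}
$$

To evaluate $\Theta_1$ we use Marck's frame [22], whose third axis is along $\boldsymbol\ell$ and whose first axis lies in the plane of $\mathbf w$ and $\boldsymbol\ell$. Let $\hat{\boldsymbol\Omega}$ be its rotation one-form and $\psi$ the azimuth of $\mathbf s$ in it. The part of $\hat{\boldsymbol\Omega}$ orthogonal to $\boldsymbol\ell$ is $\boldsymbol\ell\times D_\perp\boldsymbol\ell/K$. Hence, up to an exact form,

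$$
\Theta_1=s_\parallel d\psi+\mathbf s\cdot\hat{\boldsymbol\Omega}
=s_\parallel d\psi+q\,\boldsymbol\ell\cdot\hat{\boldsymbol\Omega}-\mathbf c\cdot D_\perp\boldsymbol\ell. \tag{16}
$$

The terms containing $\mathbf c$ cancel between Eqs. (15) and (16).

The remaining combination $\boldsymbol\ell\cdot\hat{\boldsymbol\Omega}+\mathbf w\cdot\boldsymbol\pi$ is $\frac12h^{ab}\omega_{ab}$ evaluated in Marck's frame. Up to a relabelling of axes, that frame is reached from (6) in two steps.

1. Boost by $\alpha$ in the 01 plane and rotate by $\beta$ in the 23 plane. This preserves the components of $h$ and adds $d\alpha$ to $\omega_{10}$ and $d\beta$ to $\omega_{23}$. Afterwards $u$ lies in the 03 plane, and $\mathbf w,\boldsymbol\ell$ lie in the 12 plane.
2. Boost in the 03 plane and rotate in the 12 plane. These generators commute and are orthogonal to $h$, so they add nothing to the contraction.

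The combination therefore equals $r(d\alpha+\omega_{10})+y(d\beta+\omega_{23})$. Using Eq. (7), we obtain

$$
\Theta_1'=s_\parallel d\psi+q\,(r\,d\alpha+y\,d\beta+\mathcal B-E_u\,u\cdot dx), \tag{17}
$$

$$
\mathcal B=r\omega_{10}+y\omega_{23}+\xi^\flat=-dt-a\,d\varphi+\frac{4f-rf'}{\Sigma}\,\nu_1 .
$$

### 2.4. The second-order terms

Only the value of $\Theta_2'$ on $X$ is needed. Indeed, a second-order one-form that vanishes on $X$ is a combination of $\sigma_i,\pi_i,\Omega_1,\Omega_2$. By Eq. (3), it is cancelled by a further $O(s^2)$ displacement and boost and an $O(s)$ rotation of the spin, with error $O(s^3)$. Total derivatives along $X$ can also be dropped, since they come from exact forms.

Eq. (3) gives $d\Theta_1(Y,X)=-R(\boldsymbol\zeta\wedge u,S)$. Since $\vartheta(X)=0$ and $\dot{\boldsymbol\zeta}=\boldsymbol\eta$, Eq. (4) gives

$$
d\vartheta(Y,X)=-(\mathcal L_X\vartheta)(Y)=-\boldsymbol\zeta\cdot\dot{\boldsymbol\eta}-R(\boldsymbol\zeta\wedge u,\boldsymbol\zeta\wedge u).
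$$

Together with $\Theta_2(X)=W-\frac12R(S,S)$, the curvature terms form a square:

$$
\Theta_2'(X)=W-\tfrac12R(\mathcal A,\mathcal A)-\tfrac12\boldsymbol\zeta\cdot\dot{\boldsymbol\eta},\qquad
\mathcal A=S+\boldsymbol\zeta\wedge u. \tag{18}
$$

This bivector is represented by $\mathbf A=\boldsymbol\zeta-i\mathbf s=\mathbf Z\times\mathbf c-q\mathbf Z$. Eqs. (9), (11) and (13) imply

$$
\mathbf N\cdot\mathbf A=-q\rho,\qquad \dot{\boldsymbol\eta}=-{\rm Re}(\Psi\mathbf A),\qquad
\mathbf A\cdot(\boldsymbol\zeta-\mathbf A)=s^2+i\boldsymbol\zeta\cdot\mathbf s=\gamma(K+iry).
$$

Inserting these and Eq. (10) into Eq. (18), we find

$$
\Theta_2'(X)=W+\frac\gamma2{\rm Re}[\Psi(K+iry)]+\frac{q^2}{2}\left[3\,{\rm Re}(\Psi\rho^2)-r^2\lambda_1-y^2\lambda_2\right]. \tag{19}
$$

Apart from $W$, the precession angle $\psi$ has dropped out. In the last bracket,

$$
{\rm Re}(\Psi\rho^2)=\frac{2f-rf'}{\Sigma},\qquad r^2\lambda_1+y^2\lambda_2=\frac{2rf'-2f-r^2f''}{\Sigma}.
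$$

The $\gamma$ term is simplified by a virial identity. From Eq. (11) and $\mathbf Z\cdot\mathbf w=\rho^2+K+iry$,

$$
{\rm Re}[\Psi(K+iry)]=E_u^2-1+\frac{rf'}{\Sigma}-\frac{d}{d\tau}(\mathbf v\cdot\mathbf w). \tag{20}
$$

Finally, we replace $E_u$ in Eq. (17) by the conserved energy $E=E_u-q(E_u^2+\mathcal B_t)+O(s^2)$. This adds $q^2(E^2+\mathcal B_t)$ to Eq. (19). With $\varepsilon=E^2-1$, the whole second-order contribution becomes

$$
W+U_0+\frac{U(r)}{\Sigma},\qquad
U_0=\varepsilon\left(q^2+\frac\gamma2\right),\qquad
U=\frac\gamma2rf'+\frac{q^2}{2}\left(16f-7rf'+r^2f''\right). \tag{21}
$$

### 2.5. Separation and the PS

Set

$$
\mu=1-qE-U_0,\qquad \mathcal N(r)=\mu^2(K+r^2)-2U(r),\qquad \mu_r^2=\frac{\mathcal N}{K+r^2},
$$

and consider

$$
\Theta_{\rm sep}=\mu_r(-u^0e^0+u^1e^1)+\mu(u^2e^2+u^3e^3)+q(r\,d\alpha+y\,d\beta+\mathcal B)+s_\parallel d\psi. \tag{22}
$$

Here $L=\Theta_{\rm sep}(\partial_\varphi)$, and $E=-\Theta_{\rm sep}(\partial_t)$ defines $E$ implicitly for small $s$. The first-order part of Eq. (22) is Eq. (17) with $E_u$ replaced by $E$. By Eq. (12), its second-order part equals $U_0+U/\Sigma$ on $X$. The MPD action is thus equivalent to $\int(\Theta_{\rm sep}+W\,d\tau)$ up to $O(s^3)$.

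Contracting Eq. (22) with $(r^2+a^2)\partial_t+a\partial_\varphi$ and with $\partial_\varphi+a\sin^2\theta\,\partial_t$ gives

$$
\cosh\alpha=\frac{P}{\sqrt{\Delta\mathcal N}},\qquad P=(E-q)(r^2+a^2)-a(L+qa)+q(4f-rf'), \tag{23}
$$

$$
\cos\beta=\frac{L+qa-a(E-q)\sin^2\theta}{\mu\sin\theta\sqrt{K-y^2}}. \tag{24}
$$

At fixed $(E,L,K,s_\parallel)$, $\alpha$ depends only on $r$ and $\beta$ only on $\theta$. With $\mathcal R=P^2-\Delta\mathcal N$ and $p_\theta=\mu\sqrt{K-y^2}\sin\beta$,

$$
\Theta_{\rm sep}=-E\,dt+L\,d\varphi+s_\parallel d\psi+\left(\pm\frac{\sqrt{\mathcal R}}{\Delta}dr+qr\,d\alpha\right)+\left(p_\theta\,d\theta+qy\,d\beta\right).
$$

This form is closed on the five-dimensional level sets of $(E,L,K,s_\parallel)$. These sets are maximal isotropic, so they contain the kernel of $d\Theta_{\rm sep}$ and are invariant. For $W=0$ the motion is therefore separable for every $f$, with actions

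$$
\boxed{\;I_r=\frac1\pi\int_{r_1}^{r_2}\left[\frac{\sqrt{\mathcal R}}{\Delta}-q\,{\rm artanh}\frac{\sqrt{\mathcal R}}{P}\right]dr,\qquad
I_\theta=\frac1{2\pi}\oint\left(p_\theta\,d\theta+qy\,d\beta\right).\;} \tag{25}
$$

Here $r_{1,2}$ are the zeros of $\mathcal R$ that bound the orbit.

A nonzero $W$ is already of second order, so first-order averaging suffices. This requires staying away from the resonances $k_r\omega_r+k_\theta\omega_\theta+k_\psi\omega_\psi=0$ with $|k_\psi|\le2$. At fixed $(E,I_\theta,L,s_\parallel)$, $2\pi I_r$ then increases by the mean of $\int W\,d\tau$ per radial period. Since $d\tau/\Sigma=dr/\sqrt{\mathcal R}=d\theta/p_\theta$ on a geodesic, the addition to $I_r$ is

$$
I_W=\frac1\pi\int_{r_1}^{r_2}\frac{dr}{\sqrt{\mathcal R}}\;
\frac{\oint\Sigma\,\overline W\,d\theta/p_\theta}{\oint d\theta/p_\theta}, \tag{26}
$$

where the bar is the average over $\psi$. For the coupling (2), Eq. (10) gives

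$$
\begin{aligned}
\overline W=\frac{1-\kappa}{4}\Big\{&(3s_\parallel^2-s^2)\Big({\rm Re}[\Psi(3N_\parallel^2-1)]+\lambda_1({\rm Im}N_\parallel)^2+\lambda_2({\rm Re}N_\parallel)^2\Big)\\
&+(s^2-s_\parallel^2)\,\frac{\lambda_1(K-y^2)+\lambda_2(K+r^2)}{\Sigma}\Big\},\qquad
N_\parallel=\frac{i(K+iry)}{\rho\sqrt K}.
\end{aligned} \tag{27}
$$

Our changes of variables are bounded and commute with translations in $t$ and $\varphi$, so they preserve the mean frequencies. As for geodesics [23], these follow from

$$
dE=\omega_rdI_r+\omega_\theta dI_\theta+\omega_\varphi dL+\omega_\psi ds_\parallel .
$$

Because $\partial I_\theta/\partial K>0$, we can eliminate $K$ and regard $I=I_r+I_W$ as a function of $(E,I_\theta,L,s_\parallel)$. Then

$$
\boxed{\;\delta=-2\pi\left(1+\frac{\partial I}{\partial L}\right)+O(s^3),\qquad
\delta_{\rm aps}=-2\pi\left(1+\frac{\partial I}{\partial I_\theta}\right)+O(s^3).\;} \tag{28}
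$$

Eqs. (25)–(28) are the main result. They involve no expansion in the field strength, eccentricity, inclination or spin tilt. In KN, $\mathcal R$ is a quartic polynomial, and the actions (25) are complete elliptic integrals. The derivation also shows that the second-order integrability known for Einstein spacetimes [14] holds in these non-Einstein ones, provided the quadrupole couples through $R(S,S)$ with $\kappa=1$.

## 3. The post-Newtonian precession

Let $f=Mr+f_0+f_1/r+\cdots$ converge at large $r$, and take $K$ large. We evaluate Eq. (25) by Sommerfeld's contour method [24]. Define

$$
\mathcal G[f]=[r^{-1}]\left\{\frac{\sqrt{\Delta\mathcal N-P^2}}{\Delta}+q\arcsin\frac{P}{\sqrt{\Delta\mathcal N}}\right\}. \tag{29}
$$

Here $[r^{-1}]$ is the Laurent coefficient in an annulus where $|r|$ is much larger than the scales of the metric and much smaller than $\sqrt K$.

The radial action is the integral of $\sqrt{\mathcal R}\,dr/\Delta+qr\,d\alpha$ around the cut $[r_1,r_2]$, divided by $2\pi$. Opening the contour gives three contributions.

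- The annulus gives $-\mathcal G[f]$.
- The poles of $d\alpha$ at the zeros $r=\pm i\sqrt K+O(s^2)$ of $\mathcal N$ give $q\sqrt K=s_\parallel$.
- Infinity gives $M(2E^2-1)[1+\frac12(q^2+\gamma)]/\sqrt{\mu^2-(E-q)^2}$. The spin cancels here, because $(E-q)^2-\mu^2=\varepsilon(1+q^2+\gamma)+O(s^3)$.

The substitution $r=ia\cos\theta$ turns the polar differential into the radial one with $f=0$. Its poles at $\cos\theta=\pm1$ contribute $-(L+qa)$ through $p_\theta\,d\theta$ and $+qa$ through $qy\,d\beta$. Therefore

$$
J\equiv I_\theta+L=\mathcal G[0],\qquad
I=\frac{M(2E^2-1)}{\sqrt{1-E^2}}+s_\parallel-J+\mathcal D,\qquad
\mathcal D=\mathcal G[0]-\mathcal G[f]+I_W. \tag{30}
$$

At each order in $K^{-1/2}$, the powers of $r$ in Eq. (29) are bounded above. Each PN coefficient is thus obtained by a finite algebraic calculation.

We define the inclination by $x=\cos\iota=L/J$ and count $\varepsilon=O(J^{-2})$. By Eq. (28), a term $x^jJ^{-n}$ of $\mathcal D$ contributes

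$$
\frac{2\pi\left[(n+j)x^j-jx^{j-1}\right]}{J^{n+1}}\ \text{ to }\delta,\qquad
\frac{2\pi(n+j)x^j}{J^{n+1}}\ \text{ to }\delta_{\rm aps}. \tag{31}
$$

## 4. Results in particular spacetimes

### 4.1. KN spacetime and implications

Set $M=1$, $b=a(L+qa)$ and $\Lambda^2=\mu^2K+2b(E-q)-a^2(E-q)^2$. Expanding the square root and the arcsine in Eq. (29) gives

$$
J=\Lambda-\frac{qb}{\Lambda}+\frac{a^2\Lambda^2-b^2}{4\Lambda^3}\left[\varepsilon+2q(E-q)+\frac{2qb}{\Lambda^2}\right]+O(\Lambda^{-4}), \tag{32}
$$

$$
\mathcal G[0]-\mathcal G[f]=\frac{C_1}{\Lambda}+\frac{C_2-bC_3}{\Lambda^3}+\frac{C_4-bC_5+b^2C_6}{\Lambda^5}+\frac{15(14-Q^2)b^2}{8\Lambda^7}+O(\Lambda^{-6}),
$$

where

$$
\begin{aligned}
4C_1={}&12-2Q^2+3(5-Q^2)\varepsilon+2(3-Q^2)Eq+(6-4Q^2)q^2+2\gamma+(3-Q^2)\varepsilon(q^2+\gamma),\\
8C_2={}&70-30Q^2+Q^4-2a^2+\varepsilon[210-105Q^2+5Q^4-(22-Q^2)a^2]\\
&+q(105-60Q^2+3Q^4-2a^2)+q^2(165-120Q^2+9Q^4-6a^2)+2\gamma(15-6Q^2-a^2),\\
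4C_3={}&8+6q+12q^2+4\gamma+\varepsilon[24-2Q^2+(9-Q^2)q],\\
16C_4={}&924-630Q^2+84Q^4-Q^6-6a^2(14-Q^2),\\
8C_5={}&168-36Q^2+45(7-2Q^2)q,\\
8C_6={}&6(1+q+3q^2+\gamma)+3(22-Q^2)\varepsilon .
\end{aligned}
$$

Let $k^2=J^2-2aExJ+a^2E^2$. Inverting Eq. (32) gives, to the order needed, $\gamma=s^2/k^2$ and

$$
q=\frac{s_\parallel}{k}-\frac{s_\parallel^2}{J^2}\left[E+\frac{4ax}{J}+\frac{a^2(25x^2-7)}{2J^2}\right].
$$

Substitution yields

$$
\mathcal D=\mathcal D_0+s_\parallel\mathcal D_1+s_\parallel^2\mathcal D_2+s^2\mathcal D_3+I_W+O(J^{-6}), \tag{33}
$$

$$
\begin{aligned}
\mathcal D_0={}&\frac{12-2Q^2+3(5-Q^2)\varepsilon}{4J}-\frac{ax[4+(12-Q^2)\varepsilon]}{2J^2}+\frac{70-30Q^2+Q^4+2a^2(3x^2-1)}{8J^3}\\
&+\frac{\varepsilon\{5(42-21Q^2+Q^4)+2a^2[(30-Q^2)x^2-8]\}}{8J^3}-\frac{3ax(14-3Q^2)}{2J^4}\\
&+\frac{924-630Q^2+84Q^4-Q^6+6a^2(14-Q^2)(5x^2-1)}{16J^5},\\[4pt]
\mathcal D_1={}&\frac{(3-Q^2)E}{2J^2}-\frac{ax[6+(9-Q^2)\varepsilon]}{2J^3}+\frac{3[35-20Q^2+Q^4+4a^2(2x^2-1)]}{8J^4}-\frac{15ax(7-2Q^2)}{2J^5},\\[4pt]
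\mathcal D_2={}&-\frac{2Q^2+(3-Q^2)\varepsilon}{4J^3}-\frac{3ax}{J^4}+\frac{3[10-10Q^2+Q^4+2a^2(3x^2-1)]}{4J^5},\\[4pt]
\mathcal D_3={}&\frac{2+(3-Q^2)\varepsilon}{4J^3}+\frac{3[5-2Q^2-a^2(1-x^2)]}{4J^5}.
\end{aligned}
$$

For the quadrupole term, Eq. (27) reduces at this order to

$$
\Sigma\overline W=\frac{\kappa-1}{4}\left[(3s_\parallel^2-s^2)\left(\frac1r-\frac{Q^2}{r^2}+\frac{3K}{r^3}-\frac{3y^2}{Kr}\right)-(s^2-s_\parallel^2)\frac{Q^2}{r^2}\right].
$$

The polar mean of $y^2$ is $a^2(1-x^2)/2$. The moments $m_j=\pi^{-1}\int r^{-j}dr/\sqrt{\mathcal R}$ are

$$
m_1=\frac{2+3\varepsilon}{2J^3}+\frac{3(5-Q^2)}{2J^5},\qquad m_2=\frac{\varepsilon}{2J^3}+\frac{3}{2J^5},\qquad m_3=\frac{3\varepsilon}{2J^5}+\frac{5}{2J^7}.
$$

Hence

$$
\begin{aligned}
I_W=\frac{\kappa-1}{8}\Big\{&(3s_\parallel^2-s^2)\Big[\frac{2+(12-Q^2)\varepsilon}{J^3}+\frac{3[10-2Q^2-a^2(1-x^2)]}{J^5}\Big]\\
&-Q^2(s^2-s_\parallel^2)\Big[\frac{\varepsilon}{J^3}+\frac3{J^5}\Big]\Big\}.
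\end{aligned} \tag{34}
$$

Eqs. (31), (33) and (34) give the PS through third PN order. To display the first terms, we define an invariant semilatus rectum and eccentricity by $\bar p=(J-s_\parallel)^2$ and $\bar e^2=1+\varepsilon\bar p$. Then

$$
\begin{aligned}
\delta_{\rm KN}={}&\frac{\pi(6-Q^2)}{\bar p}-\frac{2\pi[2a(3x-1)+3s_\parallel]}{\bar p^{3/2}}\\
&+\frac{3\pi}{4\bar p^2}\Big[60-28Q^2+Q^4+2(5-Q^2)\bar e^2+2a^2(5x^2-2x-1)\\
&\qquad\quad+8as_\parallel(2x-1)+4s^2+2(\kappa-1)(3s_\parallel^2-s^2)\Big]+O(\bar p^{-5/2}).
\end{aligned} \tag{35}
$$

The spin-spin term increases the PS of an equatorial orbit when the spins are parallel, as found in Ref. [2]. At fixed $s_\parallel$, it changes sign at $\iota=60^\circ$.

The squared particle spin enters at order $\bar p^{-2}$. For a black hole this term is $3\pi s^2/\bar p^2$, whatever the spin direction. For an aligned body it is $3\pi\kappa s^2/\bar p^2$, so the delay of $s^2$ to third order in Ref. [2] is special to $\kappa=0$.

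For a planet, $\kappa s^2=J_2R^2$, and this term is the classical oblateness precession. Its ratio to the linear spin term is $J_2R^2/(2s\sqrt{Mp})$. Jupiter has $J_2\approx0.015$, $R\approx7\times10^7$ m, $s\approx800$ m and $\sqrt{Mp}\approx3.4\times10^7$ m, so the ratio is of order $10^3$. The oblateness must therefore be modelled before Jupiter's linear spin effect can be isolated.

We have checked the expansion analytically in two limits.

*Aligned equatorial motion.* Take $x=1$, $s_\parallel=s$ and $\kappa=0$, and let the physical turning points be $p/(1\pm e)$. With $z=3+e^2$, the turning-point conditions give

$$
\begin{aligned}
(L-sE)^2&=p+z-Q^2-\frac{z(2a+s)}{\sqrt p}+\frac{z(z-Q^2+as)+2(1+e^2)(a^2-Q^2)}{p}+\cdots,\\
\varepsilon&=-\frac{1-e^2}{p}+\frac{(1-e^2)^2}{p^2}+\cdots .
\end{aligned}
$$

Our result then reproduces the KN series in the arXiv version of Ref. [2] through $p^{-5/2}$. It also reproduces every term of the $p^{-3}$ coefficient, but with the opposite overall sign. The Schwarzschild limit settles this sign. There

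$$
\delta+2\pi=\int_0^{2\pi}\left[1-\frac{6+2e\cos\chi}{p}\right]^{-1/2}d\chi,
$$

whose $p^{-3}$ coefficient is $+\frac{45\pi}{2}(6+e^2)$, in agreement with ours.

*Tilted spin.* For $a=Q=0$, the averaged leading-order spin-orbit and quadrupole Hamiltonians [25] give

$$
\mathcal D=\frac3G-\frac{3\,\mathbf G\cdot\mathbf s}{2G^3}+\frac{\kappa(3s_\parallel^2-s^2)}{4G^3},
$$

where $\mathbf G$ is the orbital angular momentum. With $G=J-s_\parallel$ and $2\mathbf G\cdot\mathbf s=J^2-G^2-s^2$, this matches the leading terms of $\mathcal D_1$, $\mathcal D_2$, $\mathcal D_3$ and $I_W$.

### 4.2. Other spacetimes

The rotating Bardeen and Hayward metrics [26] have $f=Mr^4/(r^2+g^2)^{3/2}$ and $f=Mr^4/(r^3+g^3)$, so Eqs. (25)–(28) apply directly. At leading order, a term $f_jr^{-j}$ in $f$ adds $f_jm_j$ to $\mathcal D$. The leading departures from the Kerr PS are therefore

$$
-\frac{9\pi g^2}{\bar p^2}\quad\text{(Bardeen)},\qquad -\frac{3\pi(4+\bar e^2)g^3}{\bar p^3}\quad\text{(Hayward)},
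$$

at every inclination.

In a general SAS spacetime, inclined geodesics need not be integrable. If the spacetime is reflection symmetric, however, aligned equatorial motion can be treated without expanding in $s$. Write the equatorial metric as $-F^2dt^2+H^2(d\varphi-\omega\,dt)^2+dl^2$. Let a prime denote $d/dl$, and put $\varkappa=H\omega'/(2F)$. In the associated orthonormal frame choose

$$
u=\cosh\chi\,(\cosh\upsilon\,e_t+\sinh\upsilon\,e_\varphi)+\sinh\chi\,e_l,\qquad
n_1=\partial_\chi u,\qquad n_2=\sinh\upsilon\,e_t+\cosh\upsilon\,e_\varphi .
$$

The connection forms are

$$
\omega_{lt}=\frac{F'}{F}e^t+\varkappa e^\varphi,\qquad \omega_{\varphi t}=\varkappa\,dl,\qquad \omega_{\varphi l}=\frac{H'}{H}e^\varphi-\varkappa e^t .
$$

With $s$ now signed, the $t$ and $\varphi$ components of Eq. (1) give

$$
\begin{aligned}
\frac{E-\omega L}{F}&=\cosh\chi\left[(\mathcal M+s\varkappa)\cosh\upsilon+s\frac{F'}{F}\sinh\upsilon\right],\\
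\frac LH&=\cosh\chi\left[(\mathcal M-s\varkappa)\sinh\upsilon+s\frac{H'}{H}\cosh\upsilon\right].
\end{aligned}
$$

These equations determine $\chi(l)$ and $\upsilon(l)$. The rest of $\Theta$ is the radial one-form, so

$$
\delta=-2\pi-\frac{\partial}{\partial L}\oint\sinh\chi\,\big[(\mathcal M+s\varkappa)\,dl+s\,d\upsilon\big]. \tag{36}
$$

For $\mathcal M=1$ this is the PS that Ref. [2] expands. It holds equally for any spin-induced multipoles contained in $\mathcal M$.

## 5. Discussions

We have obtained the PS of a spinning particle through second order in its spin, for inclined eccentric orbits and any spin direction, in the Kerr family with an arbitrary mass function. After the worldline shift, the second-order curvature terms form the square in Eq. (18), and a virial identity makes the remainder separable. Only the departure of the quadrupole from the black-hole value requires averaging.

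The result is perturbative in $s$. The neglected $O(s^3)$ terms in the action may destroy exact integrability, and we make no statement about arbitrarily long times. For $W\ne0$, resonant orbits are excluded. A tilted body must also satisfy $|\kappa-1|s\ll\sqrt{Mp}$, so that the quadrupole torque is small compared with the geodetic precession. Compact objects orbiting massive black holes meet this condition, whereas planets generally do not.

Two extensions are natural. The constants of motion of Ref. [15] suggest that Eq. (25) may be continued to fourth order in the spin in Kerr. The resonances for $\kappa\ne1$ can be studied from the Fourier components of $W$, since the rest of the second-order dynamics is separable.
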